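\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\IN}{\operatorname{in}}
\newcommand{\face}{\operatorname{face}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tm}{\hat e}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The Number of Characteristic Varieties]
{The Number of Characteristic Varieties \\ of a Module over the Weyl Algebra}
\author{Claude}
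\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of linear partial differential equations with polynomial
coefficients has a characteristic variety for every weight filtration
of the Weyl algebra $A_n(k)$. We find the largest order of magnitude of
the number of distinct varieties. For $n=1$ and nonnegative weights we
find the exact maximum, which settles a conjecture of Boldini in its
optimal form.

To be specific, we attach to each finitely generated $A_n(k)$-module a
lattice polytope whose faces govern its characteristic varieties. It
follows that a module of total multiplicity $e$ has
$O(e^{2n(2n-1)/(2n+1)})$ characteristic varieties, whatever the degrees
of its defining equations. This exponent is the best possible for every
$n$, and holonomic modules already come within less than one of it.
\end{abstract}

\maketitle

\section{Introduction}

A module over the Weyl algebra has many characteristic varieties. The
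order filtration locates its singularities and the Bernstein filtration
measures its growth. Filtrations with weights of both signs detect
irregularity: the slopes of a module are parameters at which the
characteristic variety changes; see Laurent~\cite{L} and Schulze and
Walther~\cite{SW}. The Gr\"obner fan of Assi, Castro-Jim\'enez and
Granger~\cite{ACG} shows that only finitely many varieties occur.
Boldini~\cite{B} raised the problem of counting them. For a cyclic
module, he bounded their number in terms of the supports of a universal
Gr\"obner basis. Over the first Weyl algebra, he conjectured the bound
$2^{1+\gamma}+1$, where $\gamma$ is the largest total degree of an element
in such a basis. In this paper, we give the optimal bound for the first
Weyl algebra, and the optimal order of growth for all the others.

Our bounds involve only the multiplicity of the module. This is a real
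difference, because the multiplicity does not control the degrees of
the equations. For instance, $k[x_1,\dots,x_n]$ has multiplicity one
and is generated by any nonzero polynomial. Thus we need an object
which is coarser than the Gr\"obner fan but still detects every change
in the characteristic variety.

We fix some notation before giving the statements. Let $k$ be a field
of characteristic zero and let $A=A_n(k)$ have the generators
$x_1,\dots,x_n$, $\partial_1,\dots,\partial_n$. Set
\[
\Omega=\{\omega=(u,v)\in\RR^n\times\RR^n : u_i+v_i>0 \text{ for all } i\}.
\]
An integer vector $\omega\in\Omega$ filters $A$ by giving $x_i$ the
weight $u_i$ and $\partial_i$ the weight $v_i$. A finitely generated
left module $M$ then has a characteristic variety $\Ch_\omega(M)$ in
affine $2n$-space. We write $\chi(M)$ for the number of distinct
varieties $\Ch_\omega(M)$. We write $\chi_+(M)$ for the number which
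arise from nonnegative $\omega$; this is the quantity in~\cite{B}. The
total multiplicity $\tm(M)$ is the sum of the Bernstein multiplicities
of the layers in the dimension filtration of $M$ (see Section~2). For a
holonomic or a simple module, it is the usual multiplicity. Our main
theorem is as follows.

\begin{theorem}\label{main}
Set $\alpha_n=2n(2n-1)/(2n+1)$. There are positive constants $c_n$ and
$C_n$ with the following properties.
\begin{enumerate}
\item[(1)] Every nonzero finitely generated $A_n(k)$-module $M$
satisfies
\[
\chi(M)\le C_n\,\tm(M)^{\alpha_n}.
\]
\item[(2)] For every $e\ge1$, there is a cyclic module $M$ with
$\tm(M)\le e$ and $\chi_+(M)\ge c_n\,e^{\alpha_n}$.
\item[(3)] For every $e\ge1$, there is a holonomic module $M$ with
$\tm(M)\le e$ and $\chi_+(M)\ge c_n\,e^{(2n-1)(n+1)/(n+2)}$.
\end{enumerate}
\end{theorem}

\noindent Parts (1) and (2) determine the order of growth among all
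modules. The exponents in (1) and (3) are $2n-2+\frac{2}{2n+1}$ and
$2n-3+\frac{5}{n+2}$. They agree for $n=1$ and always differ by less
than one. We do not determine the exact exponent within the class of
holonomic modules when $n\ge2$. Part (1) also gives a bound, polynomial
in Boldini's parameter $\gamma$, for every $n$; see
Corollary~\ref{degree}.

For the first Weyl algebra, we can remove the unspecified constants.
List the numbers $\max(p,q)$, where $(p,q)$ runs over the ordered pairs
of coprime positive integers, in increasing order:
\[
1,\;2,2,\;3,3,3,3,\;4,4,4,4,\;5,5,5,5,5,5,5,5,\;\dots
\]
Let $s(e)$ be the largest $s$ for which the first $s$ terms have sum at
most $e$. Our second theorem reads:

\begin{theorem}\label{first}
The maximum of $\chi_+(M)$ over all $A_1(k)$-modules with $\tm(M)\le e$
is $3$ for $e=1$, and is
\[
s(e)+3\;\sim\;\frac{3}{(2\pi^2)^{1/3}}\;e^{2/3}
\]
for $e\ge2$. It is attained by a module $A/AQ$ with $\deg Q\le e$.
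\end{theorem}

\noindent If a left ideal $I$ of $A_1(k)$ contains a nonzero operator
of degree at most $\gamma$, then $\tm(A/I)\le\gamma$. For $\gamma\ge1$,
we obtain
\[
\chi_+(A/I)\le s(\gamma)+3\le\gamma+3\le 2^{1+\gamma}+1 ,
\]
which proves Boldini's conjecture. A single operator is a universal
Gr\"obner basis of the ideal it generates, so the first inequality
cannot be improved for any $\gamma\ge2$.

The polytope behind both theorems is a noncommutative version of the
Chow polytope of Kapranov, Sturmfels and Zelevinsky~\cite{KSZ}. They
showed that the Chow polytope is a limit of the state polytopes of
Bayer and Morrison~\cite{BM}. A module over the Weyl algebra has no
Chow form, so we use this limit as the definition. Earlier polyhedra
which govern characteristic cycles include Laurent's Newton
polygon~\cite{L}, for a one-parameter family of filtrations, and the
umbrellas of Schulze and Walther~\cite{SW}, for hypergeometric systems.
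Our polytope sees only the components of top dimension. To control the
entire variety, we use Smith's extension~\cite{S} of the
Gabber--Kashiwara equidimensionality theorem~\cite{G} to arbitrary
weights. The exponent $\alpha_n$ comes from the theorems of
Andrews~\cite{A} and of B\'ar\'any and Larman~\cite{BL} on lattice
polytopes. The extremal polygons in Theorem~\ref{first} are built by
the method of Jarn\'{\i}k~\cite{J}.

The paper is arranged as follows. Section~2 collects the facts we need
about dimension and homogenization, and expresses the characteristic
variety of a pure module through a projective cycle. In Section~3, we
assign a lattice point to each generic weight and show that it
maximizes that weight. Section~4 introduces the Newton polytope and
proves that its faces determine the characteristic varieties. In
Section~5, we construct modules with many characteristic varieties. The
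final section contains the upper bounds and the proofs of the two
theorems.

\section{Algebras, Weights and Modules}

This section sets up our conventions. All modules are finitely
generated left modules. We put $N=2n$ and also write $z_1,\dots,z_N$
for the generators of $A$. The same letters, or
$x_1,\dots,x_n,\xi_1,\dots,\xi_n$, denote the variables of the
commutative polynomial ring $S=\gr_\omega(A)$. Unless we say otherwise,
the constants implied by $O$, $\ll$ and $\gg$ in counting estimates
depend only on $n$.

\subsection*{Characteristic varieties}
The standard monomials $z_1^{\alpha_1}\cdots z_N^{\alpha_N}$ form a
basis of $A$. Let $\omega\in\Omega$. The {\sf initial form}
$\IN_\omega(f)\in S^r$ of a nonzero $f\in A^r$ is the sum of its terms
of largest weight. For a submodule $K\subseteq A^r$, the initial forms
of its elements span a submodule $\IN_\omega(K)$ of $S^r$. If
$M=A^r/K$ and $\omega$ is an integer vector, then $\Ch_\omega(M)$ is the
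support of $S^r/\IN_\omega(K)$ in $\Spec S$. By the standard theory of
good filtrations, it is independent of the presentation, and
\[
\Ch_\omega(M)=\Ch_\omega(M')\cup\Ch_\omega(M/M')
\]
for every submodule $M'$. The module $S^r/\IN_\omega(K)$ is graded by
$\omega$-weight. Hence the prime ideal of each irreducible component of
$\Ch_\omega(M)$ is $\omega$-homogeneous.

\subsection*{Dimension and multiplicity}
Let $F_sM$ be the image in $M=A^r/K$ of the elements of total degree at
most $s$. For $M\neq0$ and large $s$, the dimension of $F_sM$ is a
polynomial in $s$ with leading term $e\,s^d/d!$. The integers $d$ and
$e=e(M)$ are the (Gelfand--Kirillov) {\sf dimension} and the {\sf
multiplicity} of $M$. Bernstein's inequality states that $d\ge n$, and
$M$ is {\sf holonomic} when $d=n$. We call $M$ {\sf pure} when all of
its nonzero submodules have dimension $d$. See Bj\"ork~\cite{Bj} for
these notions.

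Let $M_d$ be the largest submodule of $M$ of dimension at most $d$. The
{\sf layer} $M^d=M_d/M_{d-1}$ is either zero or pure of dimension $d$.
With the convention $e(0)=0$, the {\sf total multiplicity} is
$\tm(M)=\sum_d e(M^d)$. It is the analogue of the arithmetic degree in
commutative algebra~\cite{STV}. We have
\begin{equation}\label{layers}
\Ch_\omega(M)=\bigcup_{d=n}^{N}\Ch_\omega(M^d).
\end{equation}
We will use the following result~\cite[Theorem~1.2]{S}.

\begin{theorem}[Smith]\label{purity}
If $M$ is pure of dimension $d$ and $\omega\in\Omega$ is an integer
vector, then no irreducible component of $\Ch_\omega(M)$ has dimension
less than $d$. \qed
\end{theorem}

\subsection*{Graded modules}
The homogenized Weyl algebra $H$ is obtained by adding a central
generator $z_0$ and replacing the relation
$\partial_ix_i-x_i\partial_i=1$ with
$\partial_ix_i-x_i\partial_i=z_0^2$. Let $T=S[z_0]$. Both rings are
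graded by $\deg z_i=1$, and $z_0$ always has weight zero. To treat them
together, we let $R$ stand for either $H$ or $T$, and we put
$\Omega_H=\Omega$ and $\Omega_T=\RR^N$. Real weights are allowed here.

A {\sf graded module} will always come with a presentation $E=R^r/L$,
where $L$ is a graded submodule and the basis vectors of $R^r$ have
degree zero. A {\sf term} is a standard monomial times a basis vector.
For $\omega\in\Omega_R$, let $\IN_\omega(L)\subseteq T^r$ be spanned by
the initial forms of the homogeneous elements of $L$, and put
$\gr_\omega(E)=T^r/\IN_\omega(L)$. A weight is {\sf generic} if its
entries are linearly independent over $\QQ$. The next lemma is familiar
from Gr\"obner basis theory~\cite{SST}.

\begin{lemma}\label{basics}
Let $E=R^r/L$ be a graded module and let $\omega\in\Omega_R$.
\begin{enumerate}
\item[(1)] The space $\IN_\omega(L)$ is a $T$-submodule. For all $s$
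and $\lambda$, the terms of degree $s$ and weight at most $\lambda$
span subspaces of the same dimension in $E$ and in $\gr_\omega(E)$. In
particular, the Hilbert functions of these modules agree.
\item[(2)] For $\eta\in\RR^N$ and all small $\varepsilon>0$, one has
$\gr_{\omega+\varepsilon\eta}(E)=\gr_\eta(\gr_\omega(E))$.
\item[(3)] If $\omega$ is generic, then $\gr_\omega(E)$ is
$\ZZ^{N+1}$-graded, and $\gr_{\omega'}(E)=\gr_\omega(E)$ for all
$\omega'$ near $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The extra terms created by reordering a product in $H$ have smaller
weight, because $u_i+v_i>0$. Thus
$\IN_\omega(z_if)=z_i\IN_\omega(f)$. Moreover, $\gr_\omega(E)_s$ is the
graded space associated to the weight filtration of the finite
dimensional space $E_s$.

(2) The module $\IN_\omega(L)$ is graded by degree and by
$\omega$-weight. Hence $\IN_\eta(\IN_\omega(L))$ is generated by
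finitely many elements $\IN_\eta(\IN_\omega(f))$ with $f\in L$
homogeneous. For small $\varepsilon$, each of them equals
$\IN_{\omega+\varepsilon\eta}(f)$. This gives the inclusion
$\IN_\eta(\IN_\omega(L))\subseteq\IN_{\omega+\varepsilon\eta}(L)$, and
the two sides have the same Hilbert function.

(3) Distinct monomials of the same degree have distinct weights. Hence
the initial form of a homogeneous element is a monomial times a vector
in $k^r$, and it is unchanged by a small perturbation of $\omega$. We
apply this to finitely many generators and compare Hilbert functions as
before.
\end{proof}

\subsection*{Cycles}
We say that a graded module has {\sf type} $(d,e)$ if its Hilbert
polynomial has leading term $e\,s^d/d!$. We only consider $d\ge1$. A
graded $T$-module $G$ of type $(d,e)$ defines a sheaf on $\PP^N$. Its
{\sf cycle} $Z(G)$ is the sum of the $d$-dimensional components of the
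support, each counted with the length of the sheaf at its generic
point. This cycle has degree $e$.

For $M=A^r/K$, let $L\subseteq H^r$ be spanned by the homogeneous
elements which the substitution $z_0=1$ sends into $K$. We call
$\widetilde M=H^r/L$ the {\sf homogenization} of $M$. Since
$\widetilde M_s\cong F_sM$, its type is given by the dimension and the
multiplicity of $M$.

\begin{proposition}\label{affine}
If $M$ is pure and $\omega\in\Omega$ is an integer vector, then
$\Ch_\omega(M)$ is the part of the support of
$Z(\gr_\omega(\widetilde M))$ in the chart $z_0\neq0$.
\end{proposition}

\begin{proof}
The substitution $z_0=1$ maps $L_s$ bijectively onto the elements of
$K$ of degree at most $s$, and it commutes with taking initial forms.
Therefore it carries $\IN_\omega(L)$ onto $\IN_\omega(K)$. It follows
that $\Ch_\omega(M)$ is the part of the support of
$\gr_\omega(\widetilde M)$ in the chart. If $M$ has dimension $d$, then
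so does this projective support, by Lemma~\ref{basics}(1). By
Theorem~\ref{purity}, none of its components of smaller dimension meets
the chart.
\end{proof}

\section{Generic Weights}

For a generic weight, the cycle is a sum of coordinate subspaces. We
record it by a single lattice point and then compare the points that
belong to different weights. Throughout this section, $E=R^r/L$ is a
graded module of type $(d,e)$.

For a subset $J\subseteq\{0,\dots,N\}$ with $d+1$ elements, let $\PP_J$
be the subspace of $\PP^N$ on which $z_i=0$ for all $i\notin J$. If
$\omega\in\Omega_R$ is generic, then Lemma~\ref{basics} gives
\[
Z(\gr_\omega(E))=\sum_J m_J\,\PP_J\qquad\text{with}\qquad\sum_J m_J=e .
\]
We define $a(E,\omega)\in\ZZ^N$ by
\[
a(E,\omega)_i=\sum_{J\not\ni i}m_J\qquad(1\le i\le N).
\]
In words, the $i$-th entry counts the components inside the hyperplane
$z_i=0$. Every $J$ omits $N-d$ indices, so the point $a=a(E,\omega)$
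satisfies
\begin{equation}\label{box}
0\le a_i\le e\qquad\text{and}\qquad a_1+\dots+a_N\le(N-d)\,e .
\end{equation}

Let $B_s(\omega)$ be a set of terms whose images form a basis of
$\gr_\omega(E)_s$. Let $p_s(\omega)\in\ZZ^N$ be the sum of their
exponent vectors, with the exponent of $z_0$ left out. We write
$\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{asymptotic}
For generic $\omega\in\Omega_R$, one has
\[
\lim_{s\to\infty}\frac{(d+1)!}{s^{d+1}}\;p_s(\omega)=e\mathbf 1-a(E,\omega).
\]
\end{lemma}

\begin{proof}
The vector $p_s(\omega)$ depends only on the $\ZZ^{N+1}$-graded Hilbert
function of $\gr_\omega(E)$, and it does so additively. This module has
a finite multigraded filtration whose quotients are shifts of
polynomial rings $k[z_i:i\in J]$ with $|J|\le d+1$. A set $J$ with
$d+1$ elements occurs exactly $m_J$ times. Its ring has
$\binom{s+d}{d}$ monomials of degree $s$, and by symmetry the average
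exponent of each of its variables is $s/(d+1)$. The shifts and the
smaller sets contribute $O(s^d)$. Thus the $i$-th entry of the limit is
$\sum_{J\ni i}m_J=e-a(E,\omega)_i$.
\end{proof}

\begin{proposition}\label{maximal}
If $\omega$ and $\omega'$ are generic weights in $\Omega_R$, then
\[
\omega\cdot a(E,\omega')\le\omega\cdot a(E,\omega).
\]
\end{proposition}

\begin{proof}
The set $B_s(\omega')$ is a basis of $E_s$. Indeed, it has the right
size, and the $\omega'$-initial form of a linear relation among its
members would be a relation in $\gr_{\omega'}(E)$.

Fix a real number $\lambda$. The members of $B_s(\omega')$ of
$\omega$-weight at most $\lambda$ are independent in $E_s$. By
Lemma~\ref{basics}(1), there are no more of them than there are members
of $B_s(\omega)$ of $\omega$-weight at most $\lambda$. Hence, when both
bases are sorted by $\omega$-weight, each member of $B_s(\omega)$ has
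weight at most that of the corresponding member of $B_s(\omega')$.
Summing gives $\omega\cdot p_s(\omega)\le\omega\cdot p_s(\omega')$, and
Lemma~\ref{asymptotic} finishes the proof.
\end{proof}

\section{The Newton Polytope}

We now pass from generic weights to arbitrary ones. For a polytope
$\Delta$, we write $\face_\omega(\Delta)$ for the face on which
$\omega$ is maximal. The {\sf Newton polytope} of a graded module $E$
is
\[
\Delta(E)=\conv\{a(E,\omega):\omega\in\Omega_R\text{ is generic}\}.
\]
By \eqref{box}, it is a lattice polytope in the cube $[0,e]^N$. A
generic weight separates lattice points, so Proposition~\ref{maximal}
says that
\begin{equation}\label{vertex}
\face_\omega(\Delta(E))=\{a(E,\omega)\}
\qquad\text{for generic }\omega\in\Omega_R.
\end{equation}

\begin{example}\label{principal}
Let $M=A/AQ$, where $Q$ has total degree $e\ge1$. Since $S$ is a
domain, $\IN_\omega(AQ)$ is generated by $\IN_\omega(Q)$. Thus
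$\Ch_\omega(M)$ is the zero set of $\IN_\omega(Q)$. Principal ideals in
$S$ are unmixed, so $M$ is pure of dimension $N-1$ and $\tm(M)=e$. For
generic $\omega$, the point $a(\widetilde M,\omega)$ is the exponent of
the monomial $\IN_\omega(Q)$. Hence $\Delta(\widetilde M)$ has the same
faces as the usual Newton polytope of $Q$ in all directions from
$\Omega$.
\end{example}

\begin{proposition}\label{faces}
For every $\omega\in\Omega_R$, one has
$\Delta(\gr_\omega(E))=\face_\omega(\Delta(E))$.
\end{proposition}

\begin{proof}
Let $\eta\in\RR^N$ be generic. The weight $\omega+\varepsilon\eta$ is
generic for all but countably many $\varepsilon$. Choose such an
$\varepsilon>0$ sufficiently small. By Lemma~\ref{basics}(2), we have
$a(\gr_\omega(E),\eta)=a(E,\omega+\varepsilon\eta)$. Applying
\eqref{vertex} to both modules, we find
\[
\face_\eta\bigl(\Delta(\gr_\omega(E))\bigr)
=\face_{\omega+\varepsilon\eta}(\Delta(E))
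=\face_\eta\bigl(\face_\omega(\Delta(E))\bigr).
\]
Every vertex of a polytope is selected by some generic $\eta$, so the
two polytopes have the same vertices.
\end{proof}

Next we recall two facts from commutative geometry, over an
algebraically closed field. The torus which scales $z_1,\dots,z_N$ acts
on the effective cycles of dimension $d$ and degree $e$ in $\PP^N$.
\begin{enumerate}
\item[(i)] If $G$ is a graded $T$-module and $\eta\in\ZZ^N$, then
$Z(\gr_\eta(G))$ is the limit of $Z(G)$ under the one-parameter subgroup
determined by $\eta$. This is specialization of cycles in the flat
family given by the Rees module; see~\cite[Section~10.1]{F}.
\item[(ii)] The {\sf Chow polytope} of a cycle $Z$ is the convex hull
of the torus weights in its Chow form. If $\eta\in\ZZ^N$ selects a
vertex, then the corresponding limit of $Z$ is a coordinate cycle
$\sum m_J\PP_J$, and the $i$-th entry of the vertex is
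$\sum_{J\ni i}m_J$. This is due to Kapranov, Sturmfels and
Zelevinsky~\cite{KSZ}; see also~\cite[Chapter~8]{GKZ}.
\end{enumerate}

\begin{lemma}\label{chow}
Let $G$ be a graded $T$-module and let $\nu\in\ZZ^N$. If $\nu$ is
constant on $\Delta(G)$, then $Z(\gr_\nu(G))=Z(G)$.
\end{lemma}

\begin{proof}
Initial modules commute with extension of the ground field, and cycles
pull back injectively. Hence we may assume that $k$ is algebraically
closed. A generic weight selects a vertex of the Chow polytope of
$Z(G)$, and every vertex arises in this way. By Lemma~\ref{basics}(3),
we may replace the weight by an integer multiple of a nearby rational
one without changing either the vertex or the initial module. Facts (i)
and (ii) therefore identify the Chow polytope with
$e\mathbf 1-\Delta(G)$.

The hypothesis now says that the Chow form is an eigenvector for the
one-parameter subgroup $\nu$. A cycle is determined by its Chow form,
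so this subgroup fixes $Z(G)$. The lemma follows from (i).
\end{proof}

\begin{proposition}\label{constant}
Let $E$ be a graded $H$-module. If two integer vectors
$\omega,\omega'\in\Omega$ select the same face of $\Delta(E)$, then
$Z(\gr_\omega(E))=Z(\gr_{\omega'}(E))$.
\end{proposition}

\begin{proof}
Call the face $\Phi$. The vector $\nu=\omega'-\omega$ is constant on
$\Phi$. Every point $\tau$ of the segment from $\omega$ to $\omega'$
lies in $\Omega$ and selects $\Phi$. Proposition~\ref{faces} gives
$\Delta(\gr_\tau(E))=\Phi$. By Lemma~\ref{basics}(2) and
Lemma~\ref{chow}, we have
\[
Z(\gr_{\tau\pm\varepsilon\nu}(E))
=Z\bigl(\gr_{\pm\nu}(\gr_\tau(E))\bigr)=Z(\gr_\tau(E))
\]
for all small $\varepsilon>0$. Thus the cycle is a locally constant
function on the segment, and so it is constant.
\end{proof}

For a nonzero $A$-module $M$, choose presentations of its nonzero
layers. We define $\Delta(M)$ to be the Minkowski sum of the Newton
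polytopes of their homogenizations. We can now state the result towards
which this section has been heading.

\begin{theorem}\label{polytope}
The lattice polytope $\Delta(M)$ lies in $[0,\tm(M)]^N$. For an integer
vector $\omega\in\Omega$, the variety $\Ch_\omega(M)$ depends only on
$\face_\omega(\Delta(M))$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{box}. Two weights which select the
same face of a Minkowski sum select the same face of each summand. By
Propositions~\ref{constant} and~\ref{affine}, they give the same
characteristic variety for each layer. Now apply \eqref{layers}.
\end{proof}

\section{Modules with Many Characteristic Varieties}

In this section, we construct the examples for Theorem~\ref{main}. To
tell characteristic varieties apart, we use the fact that the
components of $\Ch_\omega(M)$ are $\omega$-homogeneous. We first state
the results that we need on lattice polytopes. Part~(1) was proved for
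vertices by Andrews~\cite{A}; both parts are in~\cite{BL}.

\begin{theorem}[Andrews, B\'ar\'any--Larman]\label{lattice}
Let $m\ge2$. With constants depending only on $m$, one has the
following.
\begin{enumerate}
\item[(1)] A lattice polytope $P\subset\RR^m$ of positive volume has
$O\bigl((\vol P)^{(m-1)/(m+1)}\bigr)$ faces.
\item[(2)] For large $r$, the convex hull $P_r$ of the lattice points
in the ball of radius $r$ about the origin has
$\gg r^{m(m-1)/(m+1)}$ facets. \qed
\end{enumerate}
\end{theorem}

\subsection*{Single operators}
Example~\ref{principal} lets us turn a polytope with many facets into a
module.

\begin{proposition}\label{operator}
For each large integer $r$, there is an operator $Q$ of degree at most
$2Nr$ such that $\chi_+(A/AQ)\gg r^{\alpha_n}$.
\end{proposition}

\begin{proof}
Consider $P_r\subset\RR^N$ and note that $\alpha_n=N(N-1)/(N+1)$. The
facets whose normal has $i$-th entry zero map to distinct facets of the
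projection of $P_r$ along the $i$-th axis. Their number is
$O(r^{(N-1)(N-2)/N})$; this follows from Theorem~\ref{lattice}(1) for
$N>2$ and is obvious for $N=2$. Hence these facets are negligible.
Since $P_r$ is invariant under changes of sign, $\gg r^{\alpha_n}$ of
its facets have a strictly positive outer normal.

Let $Q$ be the sum of the standard monomials with exponents in
$P_r+r\mathbf 1$. Let $\omega$ and $\omega'$ be positive integer outer
normals of two facets. Suppose that $\IN_\omega(Q)$ and
$\IN_{\omega'}(Q)$ have the same zero set. Then they have the same
irreducible factors, so $\IN_\omega(Q)$ is $\omega'$-homogeneous. Thus
$\omega'$ is constant on the facet with normal $\omega$, and the two
facets coincide.
\end{proof}

\subsection*{Exponentials of monomials}
Our holonomic examples are built from the functions $\exp(x^{b/\ell})$.
Let $\beta=(b,\ell)\in\ZZ^n\times\ZZ$ with $b_1\neq0$ and $\ell>0$; we
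call such a vector {\sf admissible}. Let $\Gamma\subset\QQ^n$ be the
group generated by $\ZZ^n$ and $b/\ell$. Write $x^g$ for the basis
element of the group algebra $k[\Gamma]$ corresponding to $g\in\Gamma$,
and put $y=x^{b/\ell}$. We make $k[\Gamma]$ into an $A$-module by
letting $x_i$ act by multiplication and setting
\[
\partial_i\cdot x^g=\Bigl(g_i+\frac{b_i}{\ell}\,y\Bigr)\,x_i^{-1}x^g .
\]
Let $M_\beta$ be the submodule generated by $1$. Let $\mathfrak p_\beta$
be the kernel of the ring homomorphism $\phi\colon S\to k[\Gamma]$ given
by
\[
\phi(x_i)=x_i,\qquad\phi(\xi_1)=\frac{b_1}{\ell}\,x_1^{-1}y,\qquad
\phi(\xi_j)=0\quad(j\ge2).
\]
It is a prime ideal of dimension $n$.

\begin{lemma}\label{exponential}
Let $\beta$ be admissible and let $\omega=(u,v)\in\Omega$ be an integer
vector.
\begin{enumerate}
\item[(1)] The module $M_\beta$ is holonomic and $e(M_\beta)\ll|\beta|$.
\item[(2)] Suppose that $u_1+v_1<u_j+v_j$ for all $j\ge2$ and that
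\begin{equation}\label{wall}
b\cdot u=\ell\,(u_1+v_1).
\end{equation}
Then $\Ch_\omega(M_\beta)$ contains the zero set of $\mathfrak p_\beta$.
\item[(3)] If $\mathfrak p_\beta$ is $\omega$-homogeneous, then $\omega$
satisfies \eqref{wall}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $F_sM_\beta$ lies in the span of the elements $x^gy^j$
with $g\in\ZZ^n\cap[-s,s]^n$ and $0\le j\le s$. Fix the residue of $j$
modulo $\ell$. Increasing $j$ by $\ell$ translates the cube of
exponents by $b$, which adds at most $(2s+1)^{n-1}\sum_i|b_i|$ new
points. This happens at most $s/\ell$ times. Summing over the residues
gives
\[
\dim_kF_sM_\beta\le\Bigl(\ell+\sum_i|b_i|\Bigr)(2s+1)^n .
\]

(2) Grade $k[\Gamma]$ by $\deg x^g=u\cdot g$. By \eqref{wall}, the
element $y$ has degree $u_1+v_1$. The operator $\partial_i$ is the sum
of a part of degree $-u_i$ and a part of degree $u_1+v_1-u_i$. The
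first degree is less than $v_i$. The second equals $v_i$ for $i=1$ and
is less than $v_i$ otherwise. Consequently, if $P\in A$ has weight
$\lambda$, then the component of $P\cdot1$ in degree $\lambda$ is
$\phi(\IN_\omega(P))$. Hence the initial ideal of the annihilator of
$1$ lies in $\mathfrak p_\beta$.

(3) Write $b=b^+-b^-$ with $b^+$ and $b^-$ nonnegative. The binomial
\[
x^{b^-}(x_1\xi_1)^\ell-(b_1/\ell)^\ell\,x^{b^+}
\]
lies in $\mathfrak p_\beta$, but neither of its terms does. Therefore
the two terms have the same weight.
\end{proof}

For $j\ge2$, let $M_\beta^{(j)}$ be the twist of $M_\beta$ by the
automorphism $x_j\mapsto\partial_j$, $\partial_j\mapsto-x_j$ which
fixes the other generators. Put $M_\beta^{(1)}=M_\beta$.
Lemma~\ref{exponential} holds for $M^{(j)}_\beta$ and the corresponding
twist of $\mathfrak p_\beta$, except that $v_j$ takes the place of
$u_j$ in \eqref{wall} when $j\ge2$. We call the hyperplane defined by
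this equation the {\sf wall} $W_\beta^{(j)}$. The following lemma
counts the rays cut out by short walls.

\begin{lemma}\label{rays}
There is a constant $C$, depending only on $n$, with the following
property. For each large integer $r$, there are $\gg r^{(2n-1)(n+1)}$
pairwise nonproportional positive integer vectors $\omega=(u,v)$ such
that $u_1+v_1<u_j+v_j$ for $j\ge2$ and the line $\RR\omega$ is an
intersection of walls $W_\beta^{(j)}$ with $|\beta|\le Cr$.
\end{lemma}

\begin{proof}
Put $t=u_1+v_1$ and $q=r^n$. We first choose the vector $w=(u,t)$ and
then the entries $v_2,\dots,v_n$.

Let $w$ range over the $q^{n+1}$ integer points of the cube
\[
q<u_1\le2q,\qquad 2q<t\le3q,\qquad 3q<u_j\le4q\quad(j\ge2).
\]
Let $\Lambda_w$ be the lattice of all $(b,\ell)\in\ZZ^{n+1}$ with
$b\cdot u=\ell t$. It has rank $n$ and covolume $O(q)$. Fix a small
$\delta\in(0,1)$. We call $w$ {\sf good} if $\gcd(u_1,t)=1$ and
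$\Lambda_w$ has no nonzero vector of length at most $\delta r$.

For a primitive $\beta$ with $|\beta|\le\delta r$, the integer
solutions $w$ of $b\cdot u=\ell t$ form a lattice of rank $n$ and
covolume $|\beta|$. This lattice contains $n$ independent vectors of
length at most $|\beta|\le q$, so it has $O(q^n/|\beta|)$ points in the
cube. The sum of these bounds over all $\beta$ is
$O(q^n(\delta r)^n)=O(\delta^nq^{n+1})$. On the other hand, the
proportion of points with $\gcd(u_1,t)=1$ tends to $6/\pi^2$. Hence we
can fix $\delta$, depending only on $n$, so that at least half of the
points are good for large $r$.

Let $w$ be good. By Minkowski's second theorem, the last successive
minimum of $\Lambda_w$ is $O(q/(\delta r)^{n-1})=O(r)$. No entry of $w$
vanishes, so neither $b_1$ nor $\ell$ vanishes identically on
$\Lambda_w$. After taking bounded integer combinations and changing
signs, we obtain $n$ independent admissible vectors of length $O(r)$ in
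$\Lambda_w$. Their walls $W_\beta^{(1)}$ determine $(u,t)$ up to a
scalar.

Now fix $j\ge2$ and put $h=\lfloor\delta r/(n+1)\rfloor$. Let $\ell$,
$b_j$ and the numbers $-b_i$ for $i\neq j$ range over $\{1,\dots,h\}$.
The equation of $W_\beta^{(j)}$ is
\[
v_j=\frac{m}{b_j},\qquad\text{where}\qquad
m=\ell t-\sum_{i\ne j}b_iu_i>0 .
\]
Since $\Lambda_w$ has no short vector, the $h^n$ choices of $\ell$ and
$(b_i)_{i\neq j}$ give distinct integers $m$. A prime $p$ cannot divide
both $t$ and $u_1$, so it divides at most a proportion $1/p+1/h$ of
these integers. Thus the proportion of pairs $(m,b_j)$ with a common
factor is at most
\[
\sum_{p\le h}\frac1p\Bigl(\frac1p+\frac1h\Bigr).
\]
This is less than $1/2$ for large $h$, because $\sum_pp^{-2}<0.46$.
Therefore $v_j$ takes at least $h^{n+1}/2$ different values.

These choices are independent for different $j$. Setting $v_1=t-u_1$,
we obtain
\[
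\gg q^{n+1}\,r^{(n-1)(n+1)}=r^{(2n-1)(n+1)}
\]
positive rational vectors $(u,v)$. They satisfy $t<u_j+v_j$ for
$j\ge2$, and each spans an intersection of $2n-1$ walls. No two are
proportional, because a good $w$ is primitive. It remains to clear
denominators.
\end{proof}

\begin{proposition}\label{holonomic}
For each large integer $r$, there is a holonomic module $M$ with
$e(M)\ll r^{n+2}$ and $\chi_+(M)\gg r^{(2n-1)(n+1)}$.
\end{proposition}

\begin{proof}
Let $M$ be the direct sum of the modules $M_\beta^{(j)}$, where
$1\le j\le n$ and $\beta$ is admissible with $|\beta|\le Cr$. There are
$O(r^{n+1})$ summands, each holonomic of multiplicity $O(r)$.

Let $\omega$ and $\omega'$ be two of the vectors in Lemma~\ref{rays},
and suppose that $\Ch_\omega(M)=\Ch_{\omega'}(M)$. Consider a wall
$W_\beta^{(j)}$ through $\omega$ with $|\beta|\le Cr$. By
Lemma~\ref{exponential}(2), the zero set of the associated prime lies
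in $\Ch_\omega(M)$. It has dimension $n$, so it is an irreducible
component. Being a component of $\Ch_{\omega'}(M)$, it is
$\omega'$-homogeneous. Lemma~\ref{exponential}(3) then places $\omega'$
on the same wall. These walls intersect in $\RR\omega$, so
$\omega'=\omega$.
\end{proof}

\section{Bounds on the Number of Characteristic Varieties}

We are left with counting the faces of the Newton polytope. It takes no
extra work to let the weights vary in a subspace.

\begin{theorem}\label{subspace}
Let $U\subseteq\RR^N$ be a rational subspace of dimension $m\ge2$.
There is a constant $C_U$ such that, for every nonzero module $M$, the
integer vectors in $U\cap\Omega$ give at most
$C_U\,\tm(M)^{m(m-1)/(m+1)}$ distinct characteristic varieties.
\end{theorem}

\begin{proof}
A basis of $U$ consisting of integer vectors defines a linear map
$\pi\colon\RR^N\to\RR^m$ with $\pi(\ZZ^N)\subseteq\ZZ^m$. Each
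$\omega\in U$ has the form $\omega'\circ\pi$, and
$\face_\omega(\Delta(M))$ is the preimage in $\Delta(M)$ of
$\face_{\omega'}(\pi(\Delta(M)))$. The latter is determined by the face
which $\omega'$ selects on
\[
P=\pi(\Delta(M))+[0,1]^m .
\]
By Theorem~\ref{polytope}, the number of varieties is at most the
number of faces of $P$. Moreover, $P$ is a lattice polytope whose
volume is positive and at most a constant times $\tm(M)^m$.
Theorem~\ref{lattice}(1) gives the bound.
\end{proof}

\begin{remark}
The weights which interpolate between the order filtration and the
$V$-filtration along a coordinate subspace span a plane. Hence the
characteristic variety of a module of total multiplicity $e$ changes
$O(e^{2/3})$ times along this family. In particular, the module has
$O(e^{2/3})$ algebraic slopes along the subspace.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is the case $U=\RR^N$ of Theorem~\ref{subspace}. For large
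$e$, part (2) follows from Proposition~\ref{operator} and
Example~\ref{principal} with $r=\lfloor e/(2N)\rfloor$. Likewise, part
(3) follows from Proposition~\ref{holonomic} with $r$ close to a small
constant multiple of $e^{1/(n+2)}$. For the remaining values of $e$, we
take $M=k[x_1,\dots,x_n]$ and decrease $c_n$.
\end{proof}

We next express the bound through the degrees in a Gr\"obner basis. The
hypothesis below holds, in particular, when $I$ has a universal
Gr\"obner basis in degrees at most $\gamma$.

\begin{corollary}\label{degree}
Let $I$ be a proper left ideal of $A$ and let $\gamma\ge1$. If $I$ has
a Gr\"obner basis in degrees at most $\gamma$ for some term order
refining the total degree, then
$\chi(A/I)\le C_n(4\gamma)^{n\alpha_n}$.
\end{corollary}

\begin{proof}
Let $M=A/I$ and write $M_d=I_d/I$. Let $J\subseteq J_d$ be the monomial
initial ideals of $I$ and $I_d$. The module $J_d/J$ has the same
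Hilbert function as the graded module associated to the induced
filtration of $M_d$. Thus it has Krull dimension at most $d$, and
$e(M^d)$ is the sum of its lengths at the $\binom Nd$ monomial primes
$\mathfrak p$ of dimension $d$.

Each length is at most that of the largest finite length submodule of
$(S/J)_{\mathfrak p}$. This submodule is spanned by monomials outside
$J_{\mathfrak p}$ in the $N-d$ variables of $\mathfrak p$. All
exponents in these monomials are less than $\gamma$. Indeed, $J$ is
generated in degrees at most $\gamma$, so raising an exponent which is
already at least $\gamma$ cannot move a monomial into
$J_{\mathfrak p}$. We conclude that
\[
\tm(M)\le\sum_{d=n}^N\binom Nd\gamma^{N-d}\le(4\gamma)^n ,
\]
and Theorem~\ref{main}(1) applies.
\end{proof}

We finish with the first Weyl algebra.

\begin{proof}[Proof of Theorem~\ref{first}]
Write $x=x_1$ and $\xi=\xi_1$. If $M=0$, then $\chi_+(M)=1$. If $M$ has
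dimension two, then it contains a copy of $A$ and every characteristic
variety is the whole plane. Hence we may assume that $M$ is holonomic.
By \eqref{box}, the polygon $\Delta(M)$ lies in the triangle
$\{(a,b):a\ge0,\ b\ge0,\ a+b\le e\}$.

The strictly positive weights select a chain of vertices
$(a_0,b_0),\dots,(a_s,b_s)$ and the $s$ edges between them, where
$a_0<\dots<a_s$ and $b_0>\dots>b_s$. Write $(p_i,-q_i)$ for the $i$-th
edge vector. By convexity, the ratios $p_i/q_i$ strictly decrease.
Choose $j$ such that $p_i\ge q_i$ exactly when $i\le j$. Then
\[
\sum_{i=1}^s\max(p_i,q_i)=\sum_{i\le j}p_i+\sum_{i>j}q_i
\le a_j+b_j\le e .
\]
Dividing each pair $(p_i,q_i)$ by its greatest common divisor produces
$s$ distinct coprime pairs. Hence $s\le s(e)$.

By Theorem~\ref{polytope}, each face contributes one variety. The
variety of a vertex $(a,b)$ is the zero set of $x^a\xi^b$, by
\eqref{vertex}, Lemma~\ref{basics}(3) and Proposition~\ref{affine}. All
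vertices with $a,b>0$ therefore give the same variety $\{x\xi=0\}$.
Apart from these vertices and the $s$ edges, a nonnegative weight can
only select one of the following:
\begin{enumerate}
\item[(a)] the first vertex, if $a_0=0$, or a horizontal edge ending at
that vertex, if $a_0>0$;
\item[(b)] the last vertex, if $b_s=0$, or a vertical edge starting at
that vertex, if $b_s>0$.
\end{enumerate}
Thus $\chi_+(M)\le s+3\le s(e)+3$. When $e=1$, there is no vertex with
$a,b>0$, so $\chi_+(M)\le3$.

For sharpness, we identify an operator with the polynomial given by its
standard expression and use Example~\ref{principal}. For $e=1$, the
polynomial $x-\xi$ gives three varieties. For $e=2$, the polynomial
$(x-1)(x-\xi)$ has the initial forms
\[
-(x-1)\xi,\qquad -x\xi,\qquad x(x-\xi),\qquad x^2
\]
for the weights $(0,1)$, $(1,2)$, $(1,1)$ and $(2,1)$. This gives
$4=s(2)+3$ varieties. For $e\ge3$, take $Q=\prod(x^p-\xi^q)$, where the
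product runs over $s(e)\ge2$ coprime pairs with the smallest values of
$\max(p,q)$. Its degree is at most $e$. For the weight $(q,p)$, the
only component which is not a coordinate axis is $\{x^p=\xi^q\}$, so
these weights give $s(e)$ distinct varieties. The weights $(1,0)$ and
$(0,1)$ give the two axes. A weight strictly between two consecutive
rays $(q,p)$ gives the union of the axes. Hence
$\chi_+(A/AQ)=s(e)+3$.

Finally, the number of coprime pairs with $\max(p,q)\le r$ is
asymptotic to $6r^2/\pi^2$, and the sum of their maxima is asymptotic
to $4r^3/\pi^2$. It follows that
\[
s(e)\sim\frac{6}{\pi^2}\Bigl(\frac{\pi^2e}{4}\Bigr)^{2/3}
=\frac{3}{(2\pi^2)^{1/3}}\,e^{2/3}. \qedhere
\]
\end{proof}

\end{document}
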